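\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newenvironment{claimproof}{\begin{proof}[Proof of claim]
\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sV}{\mathsf V}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\title{Orthogonal double covers by trees of bounded degree}
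\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gronau, Mullin, and Rosa conjectured in 1997 that every $n$-vertex tree $T$
other than the path on four vertices gives an \emph{orthogonal double cover} of
$K_n$: a family of $n$ copies of $T$, covering each edge twice, in which any two
copies share exactly one edge. We prove this for all sufficiently large trees of
bounded degree. In particular, $K_n$ has an orthogonal double cover by Hamilton
paths for every large $n$, which settles the oldest case of the problem for all
but finitely many orders. Each cover that we find consists of the $n$ rotations
of a single tree.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Orthogonal double covers}
An \emph{orthogonal double cover} (ODC) of $K_n$ by a graph $G$ is a family of
$n$ spanning subgraphs of $K_n$, called \emph{pages} and each isomorphic to $G$,
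such that every edge of $K_n$ lies in exactly two pages and every two pages have
exactly one edge in common. These objects arose in work of Hering~\cite{He80} on
designs and of Demetrovics, F\"uredi, and Katona~\cite{DFK85} on databases;
see~\cite{survey} for a survey. Each page must have $n-1$ edges, so trees are
natural candidates, and they are the subject of a central conjecture in the area.

\begin{conj}[Gronau, Mullin, and Rosa~\cite{GMR97}]\label{conj:gmr}
If $T$ is a tree on $n\ge2$ vertices other than the path on four vertices, then
$K_n$ has an ODC by $T$.
\end{conj}

The exception is necessary. Conjecture~\ref{conj:gmr} has been verified for small
trees and for some explicit families, including the trees of diameter at most
three (see~\cite{GMR97,LL97,survey}). The case of paths is older than the
conjecture itself. It was studied by Heinrich and Nonay~\cite{HN85}, and by
Horton and Nonay~\cite{HoN91} under the name of self-orthogonal Hamilton path
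decompositions.

\begin{conj}[see~\cite{HoN91,survey}]\label{conj:path}
For every $n\ge5$, the graph $K_n$ has an ODC by Hamilton paths.
\end{conj}

Algebraic and product constructions confirm Conjecture~\ref{conj:path} for
several infinite families of orders (see~\cite{survey,HLL08}), but to our
knowledge they do not reach all large $n$.

Progress for general trees has come from rainbow embeddings. Colour each edge
$xy$ of the complete graph on $\Z_2^m$ with $x+y$. The translates of a rainbow
spanning tree then form an ODC, and smaller rainbow trees give the following
approximate result.

\begin{theorem}[Montgomery, Pokrovskiy, and Sudakov~\cite{MPS20}]\label{thm:mps}
Let $n$ be a power of two and let $T$ be a tree on $n-o(n)$ vertices. Then $K_n$
contains $n$ copies of $T$ such that each edge lies in at most two copies and any
two copies share at most one edge.
\end{theorem}

M\"uyesser and Pokrovskiy~\cite{MP25b} later characterised the spanning trees of
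bounded degree that have a rainbow copy in the sum colouring of a large abelian
group. This yields exact ODCs for many such trees when $n$ is a power of two.
However, this route gives nothing for other $n$, and it cannot treat paths,
since the colouring of $\Z_2^m$ has no rainbow Hamilton path for
$m\ge2$~\cite{MM84}.

\subsection{Cyclic covers}
An ODC is \emph{cyclic} if the vertices of $K_n$ can be identified with $\Z_n$ so
that the pages are the translates of one page. Our main result holds for all
large orders, with no arithmetic condition on $n$.

\begin{theorem}\label{thm:main}
For every $\Delta$ there is an $n_0$ such that, for every tree $T$ with
$n\ge n_0$ vertices and maximum degree at most $\Delta$, the graph $K_n$ has a
cyclic ODC by $T$.
\end{theorem}

Taking $\Delta=2$ proves Conjecture~\ref{conj:path} for all sufficiently large
$n$. Theorem~\ref{thm:main} does not cover small trees or trees of large maximum
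degree, so it does not settle Conjecture~\ref{conj:gmr} in full.

The proof adapts the absorption strategy with which Gould and Kelly~\cite{GK23}
found Hamilton transversals in random Latin squares. They arrange small gadgets,
each of which can be traversed in two ways, according to a robustly matchable
bipartite graph. The resulting structure can absorb many different subsets of a
randomly chosen flexible set. This is a form of Montgomery's distributive
absorption~\cite{M19}. Our gadgets have to respect both the fixed shape of $T$
and the arithmetic of $\Z_n$, and we find them as solutions of linear systems
instead of by switchings in Latin rectangles.

\subsection{Organization of the paper}
Section~\ref{sec:notation} restates the problem in terms of labellings,
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim}
collects the tools. We construct the gadgets in Section~\ref{sec:selectors},
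assemble the absorber in Section~\ref{sec:absorption}, and prove
Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Notation}\label{sec:notation}

We write $[m]=\{1,\dots,m\}$, and $|F|$ and $e(F)$ for the numbers of vertices
and edges of a graph $F$. For a vertex set $U$, the set $N[U]$ consists of $U$
and its neighbours. Hierarchies of constants $a\ll b$ are chosen from right to
left. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

Call $a\in\Z_n$ \emph{proper} if $2a\ne0$. There are three \emph{kinds} of
\emph{resource}:
\begin{itemize}
\item a \emph{label} $\sV(a)$ for every $a\in\Z_n$;
\item a \emph{length} $\sL(a)=\sL(-a)$ for every proper $a$;
\item a \emph{displacement} $\sD(a)=\sD(-a)$ for every proper $a$.
\end{itemize}
Let $\Omega$ be the set of all resources. For $A\subseteq\Omega$ and a kind
$\sK$, let $A_\sK$ be the set of members of $A$ of that kind. Thus
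$|\Omega_\sV|=n$ and $|\Omega_\sL|=|\Omega_\sD|=\lfloor(n-1)/2\rfloor$. The
\emph{profile} of $A$ is $(|A_\sV|,|A_\sL|,|A_\sD|)$.

Put $q_\sV=\gcd(n,4)$ and $q_\sL=q_\sD=\gcd(n,2)$. The \emph{residue} of $\sK(a)$
is $a$ modulo $q_\sK$, which is well defined. Let $\sigma_\sK(A)$ be the sum of
the residues in $A_\sK$, and let
\[
\sigma(A)=(\sigma_\sV(A),\sigma_\sL(A),\sigma_\sD(A))\in
\Lambda:=\Z_{q_\sV}\times\Z_{q_\sL}\times\Z_{q_\sD}.
\]

\begin{defin}
A \emph{labelling} of a graph $F$ is a map $f\colon V(F)\to\Z_n$ together with a
partition of $E(F)$ into pairs and at most one \emph{special} edge, subject to
the following conditions.
\begin{itemize}
\item The edges of each pair have labels $\{a,a+\ell\}$ and $\{a+d,a+d+\ell\}$
for some $a$ and some proper $\ell$ and $d$.
\item A special edge is allowed only for even $n$, and its labels differ by $n/2$.
\end{itemize}
The labelling \emph{uses} $\sV(f(v))$ for each vertex $v$, and $\sL(\ell)$ and
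$\sD(d)$ for each pair. It is \emph{rainbow} if it uses no resource twice.

A \emph{partial labelling} of $T$ is a labelling of an induced subgraph of $T$. A
labelled vertex is \emph{exposed} if it has an unlabelled neighbour in $T$.
\end{defin}

\section{Overview of the proof}\label{sec:overview}

It suffices to find a rainbow labelling of $T$ (Proposition~\ref{prop:odc}). Such
a labelling uses every resource exactly once.

Most of $T$ is easy to label approximately. After deleting a few vertices, we can
arrange the components in isomorphic pairs. If one component of a pair receives
labels $x_v$, then we give the other the reflected labels $s-x_v$, so that
corresponding edges are translates of one another. A hypergraph matching theorem
labels almost all pairs in this way. We then cover the leftover resources and
label the remaining vertices greedily, drawing on a random flexible set $X$. As
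in~\cite{GK23}, a structure built at the start absorbs the unused part of $X$.

This plan meets three difficulties. First, the absorbers of~\cite{GK23} can take
in or leave out a vertex and a colour, whereas every labelling of a fixed part of
$T$ uses the same number of resources. We therefore use \emph{selectors}, which
take exactly one set from a given list. We build them from \emph{switchers},
which exchange one set for another. (Switchers also play a central role in
Montgomery's work on transversals~\cite{M23}.)

Second, for even $n$ our selectors can only choose between sets with the same
value of $\sigma$. We connect consecutive selectors by a `carry', so that only
the total residue matters. A bounded number of further gadgets, one of which
contains the special edge, then correct this total.

Third, an edge cannot be added to a labelling without its partner. We keep a
supply of leaves, or of paths of vertices of degree two, from which the greedy
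steps take partners.

\section{Preliminaries}\label{sec:prelim}

We quote three results. In the third, a \emph{fractional matching} is a
non-negative weighting of the edges with total weight at most $1$ at each vertex.

\begin{theorem}[McDiarmid~\cite{McD89}]\label{thm:mcd}
Let $Z$ be a function of $m$ independent random variables, and suppose that
changing one variable changes $Z$ by at most $b$. Then
$\mathbb P[|Z-\mathbb EZ|\ge t]\le2\exp(-2t^2/(mb^2))$ for all $t>0$.
\end{theorem}

The next lemma, which builds on~\cite{M19}, supplies the same template that is
used in~\cite{GK23}.

\begin{lemma}[Gould, Kelly, K\"uhn, and Osthus~{\cite[Lemma 4.5]{GKKO22}}]
\label{lem:rmbg}
For all large $m$ there is a $256$-regular bipartite graph with parts $P,Q$ of
size $7m$, and subsets $P'\subseteq P$, $Q'\subseteq Q$ of size $2m$, such that
deleting any $j\le m$ vertices of $P'$ and any $j$ vertices of $Q'$ leaves a
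graph with a perfect matching.
\end{lemma}

\begin{theorem}[Kahn~\cite{K96}]\label{thm:kahn}
For all $m$ and $\varepsilon>0$ there is an $\alpha>0$ with the following
property. Suppose that a hypergraph with edges of size at most $m$ has a
fractional matching of total weight $\nu$, in which the edges containing any two
given vertices have total weight at most $\alpha$. Then it has a matching of size
at least $(1-\varepsilon)\nu$.
\end{theorem}

The reduction to labellings is standard (see~\cite{GMR97,survey}).

\begin{prop}\label{prop:odc}
If an $n$-vertex tree $T$ has a rainbow labelling, then $K_n$ has a cyclic ODC
by $T$.
\end{prop}

\begin{proof}
There is a special edge exactly when $n$ is even, so there are
$\lfloor(n-1)/2\rfloor$ pairs and every resource is used once. Identify $T$ with
its image in $\Z_n$, and take the pages $T+g$ for $g\in\Z_n$. An edge of $K_n$
with proper difference $\ell$ is a translate, in exactly one way, of each of the
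two edges with length $\sL(\ell)$. An edge with difference $n/2$ is a translate
of the special edge in exactly two ways. So every edge lies in two pages.

For $d\ne0$, the common edges of $T+g$ and $T+g+d$ correspond to the edges $e$ of
$T$ for which $e+d$ is also an edge of $T$. If $d=n/2$, only the special edge has
this property. Otherwise $\{e,e+d\}$ must be the pair with displacement $\sD(d)$,
and exactly one edge of that pair can serve as $e$.
\end{proof}

Following the approach of M\"uyesser and Pokrovskiy~\cite{MP25a}, we describe
gadgets by linear forms. A \emph{form} is an expression
$g=c+b_1z_1+\dots+b_mz_m$ with $c\in\Z_n$ and integer coefficients $b_i$. Its
\emph{linear part} is $g-c$.

\begin{defin}
A \emph{pattern} is a list of symbols $\sK(g)$, where $\sK$ is a kind and $g$ is
a form. It is \emph{$B$-bounded} if it has at most $B$ entries and all
coefficients satisfy $|b_i|\le B$. It is \emph{separated} if
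\begin{itemize}
\item every form in it has a non-zero linear part, and
\item for any two entries $\sK(g)$ and $\sK(g')$ of the same kind, $g-g'$ is not
the zero form, and if $\sK\ne\sV$ then neither is $g+g'$.
\end{itemize}
A \emph{realisation} assigns values in $\Z_n$ to the variables so that the
entries become distinct resources. It lies \emph{in} a set if all these resources
do.
\end{defin}

\begin{lemma}\label{lem:pattern}
Suppose $1/n\ll\delta,1/B$.
\begin{enumerate}[\upshape(i)]
\item If $|\Phi|\le n/(4B^2)$, then every separated $B$-bounded pattern has a
realisation in $\Omega\setminus\Phi$.
\item There is a set $X\subseteq\Omega$, with $\delta n/3\le|X_\sK|\le2\delta n$
for each kind $\sK$, such that whenever $|\Phi|\le\delta^Bn/(5B^2)$, every
separated $B$-bounded pattern in one variable has a realisation in
$X\setminus\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the variables uniformly at random. A form with a coefficient $b\ne0$ takes
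any given value with probability at most $|b|/n$. So with probability
$1-O(1/n)$ we obtain a realisation, and any given resource occurs with
probability at most $2B^2/n$. This proves (i).

For (ii), put each resource in $X$ independently with probability $\delta$. A
pattern as in (ii) has $n-O(1)$ realisations, each of which lies in $X$ with
probability at least $\delta^B$, and each resource occurs in at most $2B^2$ of
them. By Theorem~\ref{thm:mcd}, at least $\delta^Bn/2$ of them lie in $X$ with
probability $1-e^{-\Omega(n)}$. There are only polynomially many patterns, so
with high probability this holds for all of them, and the sizes $|X_\sK|$ are as
required. Finally, $\Phi$ meets at most $2B^2|\Phi|<\delta^Bn/2$ realisations of
any pattern.
\end{proof}

We finish with two facts about trees. A \emph{twin} is the disjoint union of two
isomorphic trees. The second fact is the familiar dichotomy between leaves and
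bare paths (see Krivelevich~\cite{Kr10}).

\begin{lemma}\label{lem:cut}
From any forest $F$ we can delete at most $|F|/h$ vertices so that all components
have at most $h$ vertices. By deleting a further number of vertices bounded in
terms of $h$, we can ensure that the components can be grouped into twins.
\end{lemma}

\begin{proof}
Root the components. While possible, take a lowest vertex whose subtree has more
than $h$ vertices, delete it, and set the rest of its subtree aside. Afterwards,
delete one component from each isomorphism class of odd size.
\end{proof}

\begin{lemma}\label{lem:units}
Let $\Delta\ge2$ and $k=\Delta+4$. There is a $c=c(\Delta)>0$ such that every
sufficiently large $n$-vertex tree $T$ of maximum degree at most $\Delta$ has a
vertex $w$, and a family $\cU$ of at least $cn$ subgraphs at distance at least
$10$ from each other and from $w$, satisfying one of the following.
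\begin{enumerate}[leftmargin=5em]
\item[$(r=1)$] Each member of $\cU$ is a single leaf, and $w$ has even degree
unless all degrees in $T$ are odd.
\item[$(r=2)$] Each member of $\cU$ is a path of $k$ vertices that all have
degree $2$ in $T$, and $w$ is a leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $T$ has $\lambda$ leaves. Then at least $n-2\lambda$ vertices have
degree $2$, and they form at most $2\lambda$ paths. So either
$\lambda\ge n/(10k)$, or these paths contain at least $n/k-4\lambda\ge n/(2k)$
disjoint subpaths with $k$ vertices. In either case choose $w$, and then choose
$\cU$ greedily. Each choice rules out at most $k\Delta^{10}$ candidates.
\end{proof}

From now on $T,\Delta,k,c,w,\cU$, and $r\in\{1,2\}$ are as in
Lemma~\ref{lem:units}. We call the members of $\cU$ \emph{units}. Every vertex of
a unit has degree $r$ in $T$.

\section{Selectors via switchers}\label{sec:selectors}

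In this section we show that a small gadget can choose between any given sets
with the same profile and the same value of $\sigma$. A \emph{star} is a copy of
$K_{1,r}$ with a designated \emph{centre}. Its other $r$ vertices are
\emph{ports}. Labellings of stars will have no special edge.

\begin{defin}
Let $A_1,\dots,A_m\subseteq\Omega$. A \emph{selector} for these sets consists of
a disjoint union of stars, a set $H\subseteq\Omega\setminus\bigcup_iA_i$ called
the \emph{core}, and rainbow labellings $f_1,\dots,f_m$ called \emph{states},
such that the states agree on all ports and $f_i$ uses exactly $H\cup A_i$. If
$m=2$, we call it a \emph{switcher} from $A_1$ to $A_2$.
\end{defin}

All our selectors are made from two basic moves.

\begin{defin}\label{def:moves}
Let $t\in\Z_n$.
\begin{enumerate}[(i)]
\item A \emph{translation move} on an $r$-regular graph $G$ has parameters $x_i$
for $i\in V(G)$ and $\ell_e$ for $e\in E(G)$. For each $i$ it has a star with
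centre labelled $x_i$ and ports labelled $x_i-\ell_e$, for the edges $e\ni i$.
The two star edges indexed by $e=ij$ are paired, with length $\sL(\ell_e)$ and
displacement $\sD(x_j-x_i)$. To \emph{shift by $t$}, add $t$ to every parameter.
This changes neither the ports nor the displacements.
\item A \emph{reflection move} has parameters $(x,y;d_1,\dots,d_r)$. It has one
star with centre $x$ and ports $y-d_j$, and another with centre $y$ and ports
$x+d_j$, for $j\in[r]$. Their $j$th edges are paired, with length
$\sL(x-y+d_j)$ and displacement $\sD(d_j)$. To \emph{shift by $t$}, replace the
parameters by $(x-t,y+t;d_1+t,\dots,d_r+t)$. This does not change the ports, and
it subtracts $t$ from each $x-y+d_j$.
\end{enumerate}
A move \emph{with shift $t$} has two states, before and after shifting.
\end{defin}

Each of the three lemmas below involves an integer $m$, and is to be read with
the following addition.
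\begin{itemize}
\item[$(*)$] There is an $M=M(m)$ such that, for all large $n$ and all
$\Phi\subseteq\Omega$ with $|\Phi|\le n/M$, the selector can be chosen with at
most $M$ stars and with its core disjoint from $\Phi$.
\end{itemize}
In each proof we make boundedly many choices. We always take new resources and
new cores to be \emph{fresh}, that is, to avoid $\Phi$ and all resources that
have appeared so far. This is possible by Lemma~\ref{lem:pattern}(i) and by $(*)$
for the selectors already constructed, and it gives $(*)$ for the new selector.

\begin{lemma}\label{lem:zerosum}
Let $\sK(a_1),\dots,\sK(a_m)$ be distinct resources and let
$\sK(b_1),\dots,\sK(b_m)$ be distinct resources. Suppose that
$\sK(a_i)\ne\sK(b_i)$ for all $i$, and that $\sum_ia_i=\sum_ib_i$ in $\Z_n$. Then
there is a switcher from $\{\sK(a_i):i\in[m]\}$ to $\{\sK(b_i):i\in[m]\}$.
\end{lemma}

\begin{proof}
By the \emph{basic case} we mean a switcher from $\{\sK(a),\sK(a')\}$ to
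$\{\sK(a+t),\sK(a'-t)\}$, where these four resources are distinct. In particular
$t\ne0$.

\begin{claim}\label{cl:basic}
The basic case holds for $\sK\in\{\sV,\sL\}$.
\end{claim}

\begin{claimproof}
We use edge-disjoint $r$-regular graphs $G,G'$ on one vertex set, with a
bijection $e\mapsto e'$ from $E(G)$ to $E(G')$ such that $e\cap e'=\emptyset$.
For $r=1$, take the vertex set $\Z_6$, with $e=\{2i,2i+1\}$ and $e'=e+3$. For
$r=2$, take $\Z_5$, with $e=\{i,i+1\}$ and $e'=\{i+2,i+4\}$.

Consider a translation move on $G$ with variables $x_i,\ell_e$ as parameters and
with shift $t$. Add a translation move on $G'$ with parameter $x_i+t$ at $i$,
parameter $\ell_e+t$ at $e'$, and shift $-t$. Shifting both moves merely permutes
the resources used. Now eliminate one variable $z$, namely some $x_{i_0}$ if
$\sK=\sV$ and some $\ell_{e_0}$ if $\sK=\sL$: replace the parameter $z$ of the
first move by $a$, and the parameter $z+t$ of the second by $a'$.

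Besides the given resources, both states use precisely the following:
\begin{itemize}
\item $\sV(x_i)$, $\sV(x_i+t)$, $\sL(\ell_e)$, and $\sL(\ell_e+t)$, for the
variables that remain;
\item a port label with linear part $x_i-\ell_e$, for each $e\in E(G)$ and
$i\in e\cup e'$;
\item a displacement with linear part $x_j-x_i$, for each edge $ij$ of $G\cup G'$.
\end{itemize}
Here $z$ is read as $0$ in the linear parts. All these linear parts are non-zero.
Within each kind they are distinct, even up to sign, with two exceptions. One is
the pairs in the first item, which differ by $t\ne0$. The other occurs when
$\sK=\sL$, where we have the port labels $x_i-a$ for $i\in e_0$ and $x_i+t-a'$
for $i\in e_0'$. These differ from $x_i$ and $x_i+t$, because $a$, $a+t$, $a'$,
and $a'-t$ are non-zero. So the pattern is separated, and a fresh realisation
gives the switcher.
\end{claimproof}

\begin{claim}\label{cl:chain}
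For each kind, the basic case implies the lemma.
\end{claim}

\begin{claimproof}
Partition $[m]$ into minimal non-empty sets on which $a_i-b_i$ sums to zero. It
suffices to treat each set separately, so assume that $[m]$ is itself minimal.
Then $m\ge2$. Put $z_j=z+\sum_{i\le j}(a_i-b_i)$, so that $z_m=z_0$. By
minimality, $\sK(z_0),\dots,\sK(z_{m-1})$ is a separated pattern in $z$. Choose a
fresh realisation. For each $j\in[m]$, the basic case gives a switcher from
$\{\sK(a_j),\sK(z_{j-1})\}$ to $\{\sK(b_j),\sK(z_j)\}$. Their union, with the
resources $\sK(z_j)$ added to the core, is as required.
\end{claimproof}

It remains to prove the basic case for $\sK=\sD$. Take a reflection move with
parameters $(x,y;a,z)$ and shift $t$, and one with parameters $(x',y';a',z+t)$
and shift $-t$. If $r=1$, omit the last parameter of each. Consider the pattern
of all resources used in either state, apart from the four given ones, and list
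$\sD(z)$ and $\sD(z+t)$ only once. Its forms with linear part $x$ are
$x,x-t,x+a$, and those with linear part $y$ are $y,y+t,y-a$. These are distinct
because $t$, $a$, and $a+t$ are non-zero, and the same argument applies to $x'$
and $y'$. The other forms of one kind have linear parts that are distinct up to
sign, except for pairs that differ by $t$. So we can choose a fresh realisation.

Shifting both moves changes the displacements in the desired way. It also changes
four labels and $2r$ lengths, and in each of these kinds the changes sum to zero.
By Claims~\ref{cl:basic} and~\ref{cl:chain}, there are switchers from the new
labels to the old ones and from the new lengths to the old ones. Together with
the two moves, they form the required switcher.
\end{proof}

\begin{lemma}\label{lem:switcher}
Let $A,A'\subseteq\Omega$ be disjoint sets of size at most $m$ with the same
profile and with $\sigma(A)=\sigma(A')$. Then there is a switcher from $A$ to
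$A'$.
\end{lemma}

\begin{proof}
We may treat the kinds separately, so let $A=\{\sK(a_i)\}_i$ and
$A'=\{\sK(b_i)\}_i$. Put $s=\sum_i(b_i-a_i)$. By Lemma~\ref{lem:zerosum}, we may
assume that $s\ne0$.

If $\sK\ne\sV$, then $s=2t$ for some $t\ne0$. Choose $z$ so that $\sK(z)$ and
$\sK(z+t)$ are distinct and fresh. Apply Lemma~\ref{lem:zerosum} with the two
additional pairs $(a_i,b_i)=(z+t,z)$ and $(a_i,b_i)=(-z,-z-t)$. The sums now
agree, and both states use $\sK(z)$ and $\sK(z+t)$, which we add to the core.

If $\sK=\sV$, then $s=4t$ for some $t\ne0$. Take a fresh translation move with
shift $t$ on an $r$-regular graph with four vertices, and hence $2r$ edges. (With
variables as parameters, its pattern is separated.) Lemma~\ref{lem:zerosum} gives
a switcher from $A\cup\{\sV(x_i+t)\}_i$ to $A'\cup\{\sV(x_i)\}_i$. Since $2rt$ is
even, the case of lengths gives a switcher from $\{\sL(\ell_e+t)\}_e$ to
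$\{\sL(\ell_e)\}_e$. The move and these two switchers together form a switcher
from $A$ to $A'$.
\end{proof}

\begin{lemma}\label{lem:selector}
Let $A_1,\dots,A_m\subseteq\Omega$ be sets of size at most $m$, all with the same
profile and the same value of $\sigma$. Then there is a selector for them.
\end{lemma}

\begin{proof}
Take $m+1$ reflection moves with separate variables as parameters. For $i\in[m]$,
let $B_i$ consist of the centre labels, lengths, and displacements that they use
after shifting by $4i$. The sets $B_i$ and the port labels form a separated
pattern, so we can choose a fresh realisation. The sets $B_i$ are then disjoint,
and have the same profile and the same value of $\sigma$. Each has more than $m$
resources of every kind. Hence there is a fresh set $R$ such that every
$A_i\cup R$ has this profile and this value of $\sigma$ too.

By Lemma~\ref{lem:switcher}, add a switcher from $B_i$ to $A_i\cup R$ for each
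$i$. To select $A_i$, shift the reflection moves by $4i$, let the $i$th switcher
use $A_i\cup R$, and let the $j$th use $B_j$ for every $j\ne i$. The set of
resources used outside $A_i$ does not depend on $i$.
\end{proof}

\section{Absorption}\label{sec:absorption}

We now assemble selectors into an absorber inside $T$, and then show how to
extend partial labellings greedily. We begin by absorbing resources of a single
kind.

\begin{lemma}\label{lem:template}
Suppose $1/n\ll\delta\ll1$. Let $X\subseteq\Omega_\sK$ and $\Phi\subseteq\Omega$
satisfy $|X|\le3\delta n$ and $|\Phi|\le\delta^{1/3}n$, and let
$Y_0\subseteq X$. Then there is a selector for the family
\[
\{Y\subseteq X: |Y|=|Y_0|\text{ and }\sigma_\sK(Y)=\sigma_\sK(Y_0)\}
\]
that has at most $\delta^{1/2}n$ stars and whose core is disjoint from
$X\cup\Phi$.
\end{lemma}

\begin{proof}
Take the graph from Lemma~\ref{lem:rmbg} with $m=\lceil3\delta n\rceil$. Identify
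$X$ with a subset of $P'$, and the other vertices of $P$ with distinct fresh
resources of kind $\sK$. Delete $|X|-|Y_0|$ vertices of $Q'$, and number the
remaining vertices of $Q$ as $1,\dots,h$. For every $Y$ in the family there is
then a perfect matching between $(P\setminus X)\cup Y$ and $[h]$.

Let $q=q_\sK$, and write $\bar u$ for the residue of a resource $u$. For
$0\le j\le h$, choose a fresh set $C_j=\{c_{j,b}:b\in\Z_q\}$ of kind $\sK$, where
$c_{j,b}$ has residue $-b$. For $j\in[h]$, each neighbour $u$ of $j$, and each
$b\in\Z_q$, define
\[
A_{j,u,b}=\{u\}\cup(C_{j-1}\setminus\{c_{j-1,b}\})\cup\{c_{j,b+\bar u}\}.
\]
This set has $q+1\le5$ elements and residue sum $\sigma_\sK(C_{j-1})$. For fixed
$j$ there are at most $1024$ such sets, so Lemma~\ref{lem:selector} gives a
selector for them. We choose these $h\le7m$ selectors in turn with fresh cores.
Since $M(1024)$ is an absolute constant and $\delta\ll1$, the forbidden sets stay
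small enough, and we use at most $\delta^{1/2}n$ stars.

Given $Y$, let $u_j$ be the resource matched to $j$. Put $b_0=0$ and
$b_j=b_{j-1}+\bar u_j$, and let the $j$th selector take $A_{j,u_j,b_{j-1}}$. These
sets partition
\[
Y\cup(P\setminus X)\cup(C_0\setminus\{c_{0,0}\})\cup C_1\cup\dots\cup C_{h-1}
\cup\{c_{h,b_h}\}.
\]
As $b_h=\sigma_\sK(P\setminus X)+\sigma_\sK(Y_0)$ does not depend on $Y$, the
union of the selectors is as required.
\end{proof}

We \emph{place} a star on a unit by mapping its centre to a vertex of the unit
and its ports to the $r$ neighbours of that vertex. If stars are placed on
different units, then their union is an induced subgraph of $T$ and no centre is
exposed.

An \emph{adjuster} is a pair of rainbow partial labellings of $T$ with the same
domain, which agree on the exposed vertices. We write the sets that they use as
$H\cup J^0$ and $H\cup J^1$, where $H,J^0,J^1$ are disjoint. Then $J^0$ and $J^1$
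have the same profile. The \emph{effect} of the adjuster is
$\sigma(J^1)-\sigma(J^0)$.

We say that a vertex set is \emph{supported by} $\cA\subseteq\cU$ if each of its
vertices is within distance two of a unit in $\cA$, or, when $r=1$, lies in
$N[w]$. Finally, let $\Lambda_T=\Lambda$, except when $n$ is even and all degrees
in $T$ are odd. In that case let $\Lambda_T$ consist of the elements of $\Lambda$
with even first coordinate.

\begin{lemma}\label{lem:adjust}
Suppose $1/n\ll\delta\ll1/\Delta$ and $n$ is even. Let $|X|\le6\delta n$, and let
$\cA\subseteq\cU$ satisfy $|\cA|\ge\delta n$. Then there are at most seven
adjusters with the following properties.
\begin{enumerate}[\upshape(i)]
\item Their domains are disjoint, mutually non-adjacent, of size $O(1)$, and
supported by $\cA$.
\item They use disjoint sets of resources outside $X$, and exactly one of them
has a special edge.
\item Every element of $\Lambda_T$ is the sum of the effects of some of them.
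\end{enumerate}
\end{lemma}

\begin{proof}
We first describe how to \emph{slide} a vertex or an edge $Z$ of $T$. Suppose
that $m$ edges have exactly one end in $Z$. If $r=1$, let $G=K_{1,m}$. If $r=2$,
we will always have $m=2$, and we let $G$ be a triangle. So $G$ has a vertex $0$
of degree $m$, and its other vertices have degree $r$. We imitate a translation
move on $G$, with $N[Z]$ in the role of the star of $0$ and with the other stars
placed on unused units. Label $Z$ in one of three ways:
\begin{itemize}
\item a \emph{vertex} gets the label $x$;
\item a \emph{special} edge gets the labels $x,x+n/2$;
\item an \emph{ordinary} edge gets the labels $x,x+y$, and is paired with an edge
inside a further unit, labelled $z,z+y$. (We use this only when $r=2$.)
\end{itemize}
Index the edges leaving $Z$ by the edges $e$ of $G$ at $0$. If the edge with
index $e=0j$ has the end $v$ in $Z$, label its other end $f(v)-\ell_e$. It is
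then paired with the corresponding edge of the star of $j$, with displacement
$\sD(x_j-f(v))$. For the second state, add $1$ to $x$ and to every $x_j$ and
$\ell_e$. Only $Z$ and the centres are relabelled.

Within each kind, two forms that occur in this construction either have linear
parts that are distinct up to sign, or differ by one of the non-zero constants
$\pm1$, $n/2$, and $n/2\pm1$. So the pattern is separated, and a fresh
realisation gives an adjuster. Its effect is the image in $\Lambda$ of
\[
\bigl(|Z|+|G|-1,\ e(G),\ \iota\bigr)\in\Z_4\times\Z_2\times\Z_2,
\]
where $\iota=1$ for an ordinary edge and $\iota=0$ otherwise. We calculate in
$\Z_4\times\Z_2\times\Z_2$.

If $r=2$, slide three vertices, one special edge, and one ordinary edge, each
inside its own unit. The effects are $(3,1,0)$ three times, $(0,1,0)$, and
$(0,1,1)$. Their subset sums cover the whole group.

Now let $r=1$. Sliding a leaf has effect $(2,1,0)$, and a fresh reflection move
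with shift $1$, placed on two units, has effect $(0,1,1)$. The subset sums of
these two vectors form the kernel of the homomorphism
$\varphi(a,b,d)=a+2b+2d$ to $\Z_4$. Choose four more units whose neighbours all
have the same degree $p$. Slide three of these neighbours, and slide the edge at
the fourth unit as a special edge. If $w$ has even degree, slide $w$ too.

Sliding a vertex of degree $m$ gives $\varphi=1+3m=1-m$, and our special edge
gives $\varphi=2+3(p-1)=3-p$. If $p$ is even, then three copies of $1-p$ produce
every value of $\varphi$. If $p$ is odd, then one of $1-p$ and $3-p$ equals $2$
in $\Z_4$, so we obtain both even values. In this case $w$ supplies an odd value
unless all degrees in $T$ are odd. Since $\varphi(a,b,d)$ has the same parity as
$a$, this proves (iii). Properties (i) and (ii) hold by construction.
\end{proof}

The next lemma provides the absorber. It plays the part of the robustly
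rainbow-Hamiltonian subgraph in~\cite{GK23}.

\begin{lemma}\label{lem:absorber}
Suppose $1/n\ll\delta\ll1/\Delta$. Let $Y_0\subseteq X\subseteq\Omega$, where
$|X_\sK|\le2\delta n$ for each kind, and let $\cA\subseteq\cU$ satisfy
$|\cA|\ge\delta^{1/3}n$. Then there are a set $U_0\subseteq V(T)$ supported by
$\cA$ and a set $H\subseteq\Omega\setminus X$ with the following property.

For every $Y\subseteq X$ that has the same profile as $Y_0$ and satisfies
$\sigma(Y)-\sigma(Y_0)\in\Lambda_T$, there is a rainbow labelling $f_Y$ of
$T[U_0]$ that uses exactly $H\cup Y$. All these labellings agree on the exposed
vertices, whose labels lie in $H$, and they have a special edge if $n$ is even.
\end{lemma}

\begin{proof}
If $n$ is even, take the adjusters from Lemma~\ref{lem:adjust}, with sets
$H_i,J_i^0,J_i^1$. If $n$ is odd, then $\Lambda$ is trivial and we take none. Put
\[
X^+=X\cup\bigcup_i(J_i^0\cup J_i^1),\qquad Y_0^+=Y_0\cup\bigcup_iJ_i^1.
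\]
Apply Lemma~\ref{lem:template} to $X^+_\sK$ and $(Y_0^+)_\sK$ for each kind in
turn, forbidding $X^+$, the sets $H_i$, and the earlier cores. A labelling uses
at most five resources per star, so the forbidden set is small enough. Place all
the stars on distinct unused units of $\cA$. Let $U_0$ be the union of the stars
and the domains of the adjusters. Let $H$ be the union of the three cores and all
the sets $H_i,J_i^0,J_i^1$.

Given $Y$, choose a set $I$ of adjusters whose effects sum to
$\sigma(Y)-\sigma(Y_0)$. Let adjuster $i$ use $J_i^1$ if $i\in I$, and $J_i^0$
otherwise. The set
\[
Y\cup\bigcup_{i\in I}J_i^0\cup\bigcup_{i\notin I}J_i^1
\]
has the same profile and the same value of $\sigma$ as $Y_0^+$, so the three
selectors can take it. This defines $f_Y$. Exposed vertices are ports or exposed
vertices of adjusters. Their labels never change, and they lie in the three cores
or in the sets $H_i$.
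\end{proof}

It remains to describe the greedy extension. We write $V(\cS)$ for the set of
vertices in a family $\cS$ of units.

\begin{lemma}\label{lem:link}
Let $f$ be a partial labelling of $T$ with domain $U$, in which the exposed
vertices have distinct labels. Let $W\subseteq V(T)$ and $\cS\subseteq\cU$ be
such that $U$, $W$, and $V(\cS)$ are disjoint, their union contains $N[V(\cS)]$,
and $|\cS|\ge3\Delta(|W|+1)$. Let $Y\subseteq\Omega$ contain no label of an
exposed vertex. Suppose that whenever $|\Phi|\le6k|\cS|$, every separated
$4\Delta$-bounded pattern in one variable has a realisation in $Y\setminus\Phi$.
\begin{enumerate}[\upshape(i)]
\item We can extend $f$ to $W$ and all but at most $k$ vertices of $V(\cS)$.
\item Suppose that $f$ has a special edge if $n$ is even, and that
$V(T)\setminus(U\cup W\cup V(\cS))$ is empty if $r=1$ and equals $\{w\}$ if
$r=2$. Then we can extend $f$ to $T$.
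\end{enumerate}
In both cases the new resources are distinct and belong to $Y$.
\end{lemma}

\begin{proof}
We use three operations, each described by a separated $4\Delta$-bounded pattern
in a variable $z$. Each time we choose a realisation in $Y$ that avoids the
resources used by earlier operations. An operation uses at most three resources
per new vertex, so there are at most $3(|W|+k|\cS|+1)\le6k|\cS|$ of these. It
follows that exposed vertices always have distinct labels.

When $r=2$, the unlabelled vertices of a unit in $\cS$ will always form a
subpath, which we call its \emph{gap}. A unit is \emph{ready} if it has an
unlabelled vertex and all its neighbours outside it are labelled.

\smallskip\noindent\emph{Operation A: label a given vertex $y$.} Let
$a_1,\dots,a_m$ be the labels of the labelled neighbours of $y$, where
$0\le m\le\Delta$. Give $y$ the label $z$. We pair the edge $\{a_j,z\}$ with a new
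edge $\{p_j+a_j-z,\ p_j\}$, where $p_j$ is specified below. This pair uses
$\sL(z-a_j)$ and $\sD(p_j-z)$.
\begin{itemize}
\item If $r=1$, use $m$ ready units other than $y$. Let $p_j$ be the label of the
neighbour of the $j$th, and give that unit the label $p_j+a_j-z$. The $p_j$ are
distinct. We require the sums $p_j+a_j$ to be distinct, and then the pattern is
separated.
\item If $r=2$, use one ready unit that does not contain $y$ and whose gap has at
least $m+1$ vertices. Let $p_1$ be the label of the vertex just before the gap.
Give the first $m$ vertices of the gap the labels $p_{j+1}=p_j+a_j-z$, for
$j\in[m]$. The new labels have linear parts $z,-z,\dots,-mz$, and the
displacements have linear parts $-z,\dots,-mz$. So the pattern is separated.
\end{itemize}

\noindent\emph{Operation B ($r=2$): shorten a gap with at least three vertices.}
If the vertex before the gap has label $p$, give the first two vertices of the
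gap the labels $p+z$ and $p+2z$. The two new edges form a pair, which uses
$\sL(z)$ and $\sD(z)$.

\smallskip\noindent\emph{Operation C ($r=2$): fill a gap with two vertices and
label $w$.} Let $a,a'$ be the labels at the two sides of the gap, and let $p$ be
the label of the neighbour of $w$. Label the gap $a+z,\ a'-z$, and give $w$ the
label $p+a'-a-2z$. The two outer edges of the gap form a pair, which uses
$\sL(z)$ and $\sD(a'-a-z)$. The middle edge is paired with the edge at $w$, which
uses $\sL(a'-a-2z)$ and $\sD(p-a-z)$. The pattern is separated because $p\ne a'$.

\smallskip
First label the vertices of $W$ one at a time by Operation A, always using
untouched ready units. At most $|W|$ units are adjacent to $W$, and we use at
most $\Delta|W|$ units, so at least $3\Delta$ are always available. When $r=1$,
the requirement on the sums rules out fewer than $\Delta$ units at each choice.
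After this, every unit of $\cS$ with an unlabelled vertex is ready.

If $r=1$, label the remaining leaves two at a time, by Operation A with $m=1$. At
most one is left, which proves (i). In the setting of (ii), the number of edges
not yet paired or special is even, so none is left.

If $r=2$, every gap now has at least $k-\Delta=4$ vertices. Process the units in
order, stopping before the last. Shorten the current gap by Operation B until it
has one or two vertices. Label these by Operation A, using the next unit. This
takes at most three vertices from the next gap, which therefore remains
non-empty. Only the last gap is left, which proves (i). In the setting of (ii),
suppose that it has $g\ge1$ vertices. Then $g+2$ edges are not yet paired or
special, so $g$ is even. Shorten the gap to two vertices and apply Operation C.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

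We first show how to label a union of twins almost perfectly. Let $F$ be one tree
of a twin. A \emph{reflected labelling} of the twin gives each $v\in V(F)$ a
label $x_v$, gives its copy the label $s-x_v$, and pairs each edge with its copy.
Its pattern is
\begin{equation}\label{eq:twin}
\sV(x_v),\ \sV(s-x_v)\quad(v\in V(F)),\qquad
\sL(x_v-x_u),\ \sD(s-x_u-x_v)\quad(uv\in E(F)).
\end{equation}
These forms have coefficients in $\{0,\pm1\}$ and involve different non-empty
sets of variables. So the pattern is separated. Moreover, the coefficient matrix
of any two of the forms has a $2\times2$ minor equal to $\pm1$. Hence
\begin{equation}\label{eq:indep}
\text{for uniformly random variables, any two forms in~\eqref{eq:twin} are
jointly uniform on $\Z_n^2$.}
\end{equation}

The absorber will leave an irregular set of available resources. We correct for
this on a single edge, in the spirit of the regularity boosting of Glock, K\"uhn,
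Lo, and Osthus~\cite{GKLO23}. We then extend to a whole tree by a stationary
random walk, an idea used for Hamilton cycles by Cuckler and Kahn~\cite{CK09}.

\begin{lemma}\label{lem:weights}
Let $n$ be large and let $\Omega'\subseteq\Omega$ satisfy
$|\Omega\setminus\Omega'|\le n/3000$. Let $E$ be the set of $(s,x,y)\in\Z_n^3$
for which
\[
\sV(x),\quad\sV(y),\quad\sV(s-x),\quad\sV(s-y),\quad\sL(y-x),\quad\sD(s-x-y)
\]
all belong to $\Omega'$. Then there is a probability distribution $\mu$ on $E$,
symmetric in $x$ and $y$, with all values between $1/(2n^3)$ and $2/n^3$, under
which each of these six resources is uniform among the members of $\Omega'$ of
its kind.
\end{lemma}

\begin{proof}
Call the six forms $g_1,\dots,g_6$, and let $S_i\subseteq\Z_n$ be the set of
permitted values of $g_i$. With $\beta=10^{-3}$, we have $|S_i|\ge(1-\beta)n$.
Probabilities and expectations in this proof refer to the uniform distribution on
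$\Z_n^3$. By~\eqref{eq:indep}, $\mathbb P[E\mid g_i=z]\ge1-5\beta$ for all
$z\in S_i$.

For a real function $\psi$ that vanishes outside $E$, define the errors
\[
e_i(z)=\frac{n}{|S_i|}\mathbf 1_{S_i}(z)-\mathbb E[\psi\mid g_i=z],
\]
and let $\|e\|=\max_{i,z}|e_i(z)|$. Each $e_i$ vanishes outside $S_i$ and has
mean $\tau=1-\mathbb E\psi$. The function $\xi=\sum_je_j(g_j)-5\tau$ satisfies
$|\xi|\le11\|e\|$, and~\eqref{eq:indep} gives $\mathbb E[\xi\mid g_i=z]=e_i(z)$.
So replacing $\psi$ by $\psi+\xi\mathbf 1_E$ leaves errors of size at most
$55\beta\|e\|$.

Start with $\psi=\mathbf 1_E$, for which $\|e\|\le7\beta$, and iterate. The limit
has no errors, and it differs from $\mathbf 1_E$ by at most
$77\beta/(1-55\beta)<1/2$ at each point. Take $\mu$ to be this limit divided by
$n^3$ and averaged over the exchange of $x$ and $y$. The exchange preserves both
$E$ and the required marginals.
\end{proof}

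\begin{lemma}\label{lem:twins}
Fix $h$. Let $P$ be a disjoint union of twins whose components have at most $h$
vertices. Let $\Omega'\subseteq\Omega$ satisfy $|\Omega\setminus\Omega'|\le n/3000$
and have profile $(|P|,e(P)/2,e(P)/2)+O(1)$. Then the union of all but $o(n)$ of
the twins has a rainbow labelling, with no special edge, that uses only resources
in $\Omega'$ and uses all but $o(n)$ of them.
\end{lemma}

\begin{proof}
Take $\mu$ from Lemma~\ref{lem:weights}, and let $\mu(s,x)=\sum_y\mu(s,x,y)$.
Choose the variables in~\eqref{eq:twin} at random, as follows. Root $F$ at a
vertex $v_0$, and choose $(s,x_{v_0})$ according to $\mu(s,x)$. If $v$ is a child
of $u$, let $x_v=y$ with probability $\mu(s,x_u,y)/\mu(s,x_u)$. Since $\mu$ is
symmetric, induction shows that each $(s,x_v)$ has law $\mu(s,x)$, and that
$(s,x_u,x_v)$ has law $\mu$ for each edge $uv$. Thus every entry
of~\eqref{eq:twin} is uniform among the members of $\Omega'$ of its kind.

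If $\mu(s,x)>0$, then at least $n/2$ values of $y$ satisfy $(s,x,y)\in E$, since
each of the four forms involving $y$ is a bijection in $y$. So every transition
probability is at most $8/n$, and our distribution has density at most
$2\cdot8^h$ with respect to the uniform one. By~\eqref{eq:indep}, it fails to
give a rainbow labelling with probability $O(1/n)$. Likewise, it uses one given
resource with probability $O(1/n)$, and two given resources with probability
$O(1/n^2)$.

Form a hypergraph whose vertices are the twins and the members of $\Omega'$. For
each rainbow reflected labelling of a twin within $\Omega'$, take the edge
consisting of that twin and the resources used, weighted by its probability. Add
the weights of edges that coincide. Each twin has weight $1-O(1/n)$, and each
pair of vertices has weight $O(1/n)$. A label has weight at most
$|P|/|\Omega'_\sV|=1+o(1)$. A resource of kind $\sK\ne\sV$ has weight at most
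$e(P)/(2|\Omega'_\sK|)=1+o(1)$. After scaling by $1-o(1)$,
Theorem~\ref{thm:kahn} gives a matching that covers all but $o(n)$ twins. By the
assumption on the profile, it also covers all but $o(n)$ members of $\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\setcounter{claim}{0}
We may assume that $\Delta\ge2$. Choose constants
\[
1/n\ll1/h_2\ll\gamma\ll\delta\ll\rho\ll1/h_1\ll1/\Delta,
\]
and take the flexible set $X$ from Lemma~\ref{lem:pattern}(ii) with $B=4\Delta$.
We start by choosing a small part of $T$ to hold the absorber.

\begin{claim}\label{cl:region}
There is a set $R\subseteq V(T)$ with $|R|\le2\rho n$ and with $O(1)$ edges
leaving it, such that $N[w]\subseteq R$ if $r=1$ and $w\notin R$ if $r=2$.
Moreover, there is a family $\cU_1$ of at least $c\rho n/(3\Delta)$ units such
that $R$ contains every vertex within distance three of them.
\end{claim}

\begin{claimproof}
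By Lemma~\ref{lem:cut}, we can delete at most $1/\rho$ vertices so that each
component has at most $\rho n$ vertices. There are at most $2\Delta/\rho$
components, and only $O(1)$ units are within distance three of a deleted vertex.
Take a component containing the most of the other units. Add $N[w]$ to it if
$r=1$, and remove $w$ from it if $r=2$.
\end{claimproof}

Next we partition the rest of the tree. At least $cn/2$ units have distance at
least five from $R$. Among them choose a family $\cS_2$ of $\lceil\gamma n\rceil$
units, and $\lceil n/h_2\rceil$ further units. For each further unit, fix a
\emph{spare edge} that meets it. Delete from $T$ the sets $N[R]$ and $V(\cS_2)$,
the vertex $w$, and the closed neighbourhoods of the spare edges. Applying
Lemma~\ref{lem:cut} to what remains, we obtain an induced subgraph $P_2$ that is
a union of twins whose components have at most $h_2$ vertices.

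Let $Z=V(T)\setminus(R\cup V(P_2))$, and let $e_Z$ be the number of edges that
meet $Z$. Then
\begin{equation}\label{eq:Z}
|Z\setminus V(\cS_2)|\le3\Delta n/h_2,\qquad |Z|\le2k\gamma n,\qquad
e_Z\le2\Delta k\gamma n.
\end{equation}
As $\gamma\ll\delta$, we can choose $Y_0\subseteq X$ so that $X\setminus Y_0$ has
profile $(|Z|,\lfloor e_Z/2\rfloor,\lfloor e_Z/2\rfloor)$.

Split $\cU_1$ into a family $\cA$ of $\lceil\delta^{1/3}n\rceil$ units and a
family $\cS_1$ of at least $c\rho n/(4\Delta)$ units. Apply
Lemma~\ref{lem:absorber} to obtain $U_0$, $H$, and the labellings $f_Y$. Then
$U_0\subseteq R$, the set $U_0$ is disjoint from $V(\cS_1)$, and
$|N[U_0]|\le\rho n/h_1$. We label $U_0$ provisionally by $f_{Y_0}$, and extend
this labelling in two stages.

\begin{claim}\label{cl:first}
The labelling $f_{Y_0}$ extends to a partial labelling whose domain consists of
all but at most $k$ vertices of $R$, in which the new resources are distinct and
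lie outside $H\cup X$.
\end{claim}

\begin{claimproof}
Apply Lemma~\ref{lem:cut} to the forest induced by
$R\setminus(N[U_0]\cup V(\cS_1))$. We obtain an induced union of twins $P_1$
whose components have at most $h_1$ vertices. The set
$W=R\setminus(U_0\cup V(P_1)\cup V(\cS_1))$ has size at most $4\rho n/h_1$, so
$|\cS_1|\ge3\Delta(|W|+1)$.

Throughout this stage, the resources that are already used or lie in $X$ number
at most $5\rho n$. Since $\rho\ll1/h_1$, Lemma~\ref{lem:pattern}(i) lets us give
the twins of $P_1$ reflected labellings with new resources outside $X$, one twin
at a time. The same lemma shows that the resources that are still unused and lie
outside $X$ satisfy the hypothesis on $Y$ in Lemma~\ref{lem:link}. Now apply
Lemma~\ref{lem:link}(i) with $W$ and $\cS_1$.
\end{claimproof}

Let $\Omega'$ be the set of resources outside $X$ that are still unused. Then
$|\Omega\setminus\Omega'|\le5\rho n$. Our partial labelling is rainbow and uses
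exactly the subset $Y_0$ of $X$. Also, there are no edges between $R$ and $P_2$.
Hence, by the choice of $Y_0$,
\begin{align*}
|\Omega'_\sV|&=n-|R|-|Z|+O(1)=|P_2|+O(1),\\
|\Omega'_\sL|,\,|\Omega'_\sD|&=\tfrac12\bigl(n-e(T[R])-e_Z\bigr)+O(1)
=\tfrac12e(P_2)+O(1).
\end{align*}

\begin{claim}\label{cl:second}
The labelling extends to a labelling $f$ of $T$, in which the new resources are
distinct and form a set $\Omega'\cup X'$ with $X'\subseteq X$.
\end{claim}

\begin{claimproof}
In this stage all of $X$, including $Y_0$, is regarded as available. The labels
of the exposed vertices lie outside $X$, so this does not affect their
distinctness.

Apply Lemma~\ref{lem:twins} to $P_2$ and $\Omega'$. It leaves $o(n)$ vertices of
$P_2$ unlabelled and $o(n)$ members of $\Omega'$ unused. We cover these resources
one at a time, using untouched spare edges. For a label, put it on one end of a
spare edge. For a length $\sL(\ell)$, choose an available $\sD(d)\in X$ with
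$d\ne\pm\ell$. For a displacement $\sD(d)$, choose an available
$\sL(\ell)\in X$ with $\ell\ne\pm d$. In these two cases, label two spare edges
$\{z,z+\ell\}$ and $\{z+d,z+d+\ell\}$, and pair them. The four labels form a
separated pattern, so Lemma~\ref{lem:pattern}(ii) lets us take them from the
available part of $X$. A spare edge has no labelled neighbours, so these steps
create no unpaired edges.

Let $W$ be the set of unlabelled vertices outside $V(\cS_2)$, with $w$ excluded
if $r=2$. By~\eqref{eq:Z}, we have $|W|\le3\Delta n/h_2+o(n)$, and so
$|\cS_2|\ge3\Delta(|W|+1)$. This stage has taken only $o(n)$ resources from $X$
so far, and $\gamma\ll\delta$. So the rest of $X$ satisfies the hypothesis on $Y$
in Lemma~\ref{lem:link}, and part (ii) of that lemma completes the labelling.
\end{claimproof}

Put $Y=X\setminus X'$. The absorber uses $H\cup Y_0$, and the rest of $f$ uses
each member of $\Omega\setminus(H\cup Y)$ exactly once. Any labelling of $T$ uses
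$n$ labels, $\lfloor(n-1)/2\rfloor$ lengths, and $\lfloor(n-1)/2\rfloor$
displacements, counted with multiplicity. Therefore $Y$ and $Y_0$ have the same
profile.

We check that $\sigma(Y)-\sigma(Y_0)\in\Lambda_T$. There is nothing to prove
unless $n$ is even and all degrees in $T$ are odd. In that case, the four labels
of a pair of edges have an even sum, so modulo $2$ we have
\[
\sum_{v\in V(T)}f(v)\equiv\sum_{uv\in E(T)}\bigl(f(u)+f(v)\bigr)\equiv\frac n2
\equiv\sum_{a=0}^{n-1}a .
\]
The first and last sums differ by $\sigma_\sV(Y_0)-\sigma_\sV(Y)$ modulo $2$.
Hence this difference is even, as required.

Finally, replace $f_{Y_0}$ by $f_Y$ on $U_0$. This changes no label of a vertex
with a neighbour outside $U_0$, so the result is still a labelling of $T$. It
uses every resource exactly once, and Proposition~\ref{prop:odc} gives a cyclic
ODC of $K_n$ by $T$.
\end{proof}

\end{document}
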